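\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Rexp}{\mathbb R_{\exp}}
\newcommand{\source}{\mathrm{source}}
\newcommand{\target}{\mathrm{target}}
\newcommand{\size}[1]{\langle #1\rangle}
\newcommand{\nmax}[1]{\lVert #1\rVert}

\title{Comparing Multiplicities of Commutative Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicity $N_G(v)$ of a vector $v$ in a commutative context-free grammar $G$ is the number of derivation trees with Parikh image $v$. We determine how precisely an algorithm can compare the multiplicities of two grammars. Given a decision procedure for the real exponential field, one can decide whether $N_1(v)=O(|v|^\kappa N_2(v))$ holds for some $\kappa\ge0$, and compute the infimum of such $\kappa$ to any precision. No algorithm can tell whether this infimum is zero, even for finite automata over a fixed alphabet, and the question whether $N_1=O(N_2)$ is $\Sigma^0_2$-complete. Thus every tolerance $|v|^\varepsilon$ makes comparison possible, and no tolerance $|v|^{o(1)}$ does.
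\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\Sigma$. The Parikh image of a word is the vector which records how many times each letter occurs in it. The Parikh images of the words of a context-free language form a semilinear set \cite{parikh}, so one can decide whether every vector generated by a grammar $G_1$ is also generated by a grammar $G_2$. This problem is $\Pi_2^P$-complete for a fixed alphabet \cite{kop,koptos}, and coNEXP-complete in general \cite{hh}.

These results say nothing about the number of ways in which a vector is generated. Let $N_G(v)$ be the number of derivation trees of $G$ with Parikh image $v$; for a finite automaton, this is a number of accepting paths. We call it the \emph{multiplicity} of $v$. In the conclusion of \cite{kop}, Kopczy\'nski proposes exact and approximate counting as the next step, and asks whether one can check that one grammar has fewer paths than another. Writing $N_i$ for $N_{G_i}$, and $\size v$ for $3+\sum_\sigma|v_\sigma|$, we study the following forms of this question.

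\begin{itemize}
\item Exact comparison: is $N_1(v)\le N_2(v)$ for all $v$?
\item Constant comparison: is there a $C$ such that $N_1(v)\le C N_2(v)$ for all $v$?
\item Polynomial comparison: is the \emph{degree}
\[
\deg(G_1,G_2)=\inf\{\kappa\ge0:\ \exists C\ \forall v\ \ N_1(v)\le C\size v^\kappa N_2(v)\}
\]
finite? If so, what is its value?
\end{itemize}

Exact comparison is undecidable by a classical argument: the values of any integer polynomial can be written as a difference of two multiplicities, so Hilbert's tenth problem applies (see \cite{ss}). That argument depends on exact cancellation, and it says nothing about comparison with a multiplicative error. The question is therefore how large an error has to be allowed. We answer it with two theorems. Below, $\Rexp$ is the ordered field of real numbers with the exponential function.

\begin{itemize}
\item For arbitrary context-free grammars over arbitrary alphabets, it is decidable whether the degree is finite, and the degree is computable to any given precision. The algorithm uses an oracle for the first-order theory of $\Rexp$ (Theorem \ref{thm:compute}).
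\item Already for finite automata over a fixed alphabet, no algorithm separates the pairs with $N_1\le N_2$ from the pairs of positive degree, and constant comparison is $\Sigma^0_2$-complete. This also holds when words are counted instead of paths (Theorem \ref{thm:undec}).
\end{itemize}

\noindent The two results meet: the tolerance $|v|^\varepsilon$ suffices for every $\varepsilon>0$, and no tolerance $|v|^{o(1)}$ does (Corollary \ref{cor:tolerance}).

Macintyre and Wilkie \cite{mw} proved that the theory of $\Rexp$ is decidable if Schanuel's conjecture holds. A proof of that conjecture was announced in December 2026 \cite{openai}, and it makes our algorithm unconditional. Since the announcement has not been refereed, we keep the oracle in our statements. None of our proofs depends on the conjecture.

The source of both theorems is that a multiplicity may change by a polynomial factor when a coordinate of $v$ changes by one. This happens, for example, for $\binom{x+k}{k}$ when $k$ is small and $x$ is large. So it matters that $v$ has integer coordinates. With a very small tolerance, this effect is strong enough to define multiplication. With the tolerance $|v|^\varepsilon$, we may move $v$ by a small fixed distance. It is then enough to know whether a set definable in $\Rexp$ passes \emph{near} infinitely many integer points, and this approximate question can be answered.

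\subsection{Related papers}
Haase, Kiefer and Lohrey \cite{hkl} took up the counting questions of \cite{kop} for a single given vector $v$. They use the BEST theorem to compare two counts in the counting hierarchy. Equality of $N_1$ and $N_2$ for all $v$ is an identity between algebraic power series, and its complexity is studied by Balaji et al.\ \cite{balaji}. Luttenberger and Schlund \cite{ls} extend Parikh's theorem to multiplicities truncated at a threshold.

The closest work is that of Chistikov, Kiefer, Murawski and Purser \cite{bigo}, who compare weighted automata up to a constant factor, word by word. Their problem is undecidable in general, by a reduction from probabilistic automata which depends on the order of letters. Using $\Rexp$, they show that it is decidable for bounded languages and for finitely ambiguous automata. We borrow from them the use of $\Rexp$ for questions of this kind. For letter-bounded languages a word is determined by its Parikh image, so their result is a decidable case of constant comparison. Our second theorem shows that it does not extend to all regular languages.

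Multiplicities are coefficients of multivariate rational and algebraic series. Their asymptotics are the subject of \cite{acsv}, usually under hypotheses on the singularities and on the direction of $v$. We need weaker estimates, but for all grammars and all $v$. We start from a known formula for the number of trees, which is a form of the Lagrange--Good inversion formula \cite{good,bm}.

The distribution of definable sets modulo $\bbZ^k$ was described by Peterzil and Starchenko \cite{ps}; for curves, see also Boshernitzan \cite{bosh}. Lemma \ref{lem:lattice} is an effective, approximate statement in the same spirit. Its recursion over hyperplanes follows the pattern of Lenstra's algorithm \cite{lenstra}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and counts the derivation trees which use each transition a given number of times. Section \ref{sec:approx} approximates multiplicities by definable functions. Section \ref{sec:lattice} is about integer points near definable sets, and does not mention grammars. Section \ref{sec:hard} constructs the grammars used for undecidability. Section \ref{sec:results} derives the main results, and Section \ref{sec:concl} lists open questions. The undecidability proof can be read directly after Subsection \ref{sub:grammars}.

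\section{Preliminaries}\label{sec:prelim}

\subsection{Vectors, semilinear sets, and definable sets}
For a real vector $v$, let $|v|$ be the sum and $\nmax v$ the maximum of the absolute values of its coordinates, and let $\size v=|v|+3$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The constants hidden in this notation depend only on the grammars and on the cell under consideration. Our algorithms never need to know them.

A \textbf{cell} is a set $b+P\bbN^k\subseteq\bbZ^\Sigma$, where $b\in\bbZ^\Sigma$ and $P$ is an integer matrix with $k\ge0$ linearly independent columns. Cells are the simple linear sets of \cite{kop}. Every set definable in Presburger arithmetic is effectively a finite union of cells \cite{gs,kop}.

We use two standard facts about polyhedra \cite[Theorems 10.5 and 17.2]{schrijver}.

\begin{lemma}\label{lem:poly}
For every integer matrix $M$ there is a constant $c$ with the following properties. Let $F=\{R:MR\le a\}$ and $F'=\{R:MR\le a'\}$ be non-empty. Then every point of $F$ is within distance $c\nmax{a-a'}$ of $F'$. If $F$ contains an integer point, then every point of $F$ is within distance $c$ of an integer point of $F$.
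\end{lemma}

A set or a function is \textbf{definable} if it is first-order definable in $\Rexp$, without parameters. To compute a definable object means to compute a formula for it. The structure $\Rexp$ is o-minimal \cite{wilkie}, and we use two consequences of this \cite{vdd}. First, every definable family of non-empty sets has a definable choice function. Second, every definable function $g:(0,\infty)\to\bbR$ is eventually $C^2$, monotone, and of constant sign. The second fact also applies to derivatives of definable functions, since they are definable.

\subsection{Commutative grammars and multiplicities}\label{sub:grammars}
A \textbf{grammar} $G$ over $\Sigma$ has a finite set $Q$ of non-terminals, an initial non-terminal $q_I$, and a finite set $D$ of transitions. A transition $d$ has a source $\source(d)\in Q$, an output $\Psi(d)\in\bbZ^\Sigma$, and a target $\target(d)\in\bbN^Q$. As in \cite{kop}, outputs may be negative; the grammar is \textbf{positive} if they are not. Different transitions may carry the same data. The grammar is \textbf{regular} if $|\target(d)|\le1$ for all $d$.

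A transition $d$ has $\target(d)_q$ distinguishable \emph{slots} of type $q$. A \textbf{derivation tree} is a finite rooted tree whose vertices are labelled with transitions. The root has source $q_I$, and each vertex has one child for each of its slots, the source of the child being the type of the slot. The output of the tree is the sum of the outputs of its vertices. The \textbf{multiplicity} $N_G(v)\in\bbN\cup\{\infty\}$ is the number of derivation trees with output $v$. For an ordinary context-free grammar it is the number of parse trees whose yield has Parikh image $v$. In inequalities we use the convention $\infty\le\infty$.

\subsection{Counting derivation trees}
Let $S\subseteq D$ be non-empty, and let $Q_S$ be the set of sources of its transitions. Say that $S$ is \textbf{connected} if $q_I\in Q_S$ and every $q\in Q_S$ can be reached from $q_I$ using transitions of $S$. Write $[q]\in\bbN^Q$ for the unit vector of $q$. For $R\in\bbR^S$ and $v\in\bbR^\Sigma$ put
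\[
A_SR=\sum_{d\in S}R_d\,\bigl([\source(d)]-\target(d),\ \Psi(d)\bigr),\qquad \beta(v)=([q_I],v).
\]
If a derivation tree with output $v$ uses each $d\in S$ exactly $R_d$ times, and uses no other transition, then $A_SR=\beta(v)$. This is the Euler condition of \cite{kop}, together with the equation for the output.

For $R$ with positive coordinates and $p,q\in Q_S$, let
\[
n_q=\sum_{\source(d)=q}R_d,\qquad m_{p,q}=\sum_{\source(d)=p}R_d\,\target(d)_q .
\]
For an extra symbol $\bot$, let $m_{\bot,q}$ be $1$ if $q=q_I$, and $0$ otherwise. Define
\[
\pi(R)=\sum_\tau\ \prod_{q\in Q_S}\frac{m_{\tau(q),q}}{n_q},
\]
where $\tau$ ranges over the maps $Q_S\to Q_S\cup\{\bot\}$ without cycles. Note that $\pi(R)>0$ iff $S$ is connected. The next formula is known; we prove it in our notation.

\begin{lemma}\label{lem:trees}
Let $R\in\bbZ^S$, $R\ge1$ and $A_SR=\beta(v)$. The number of derivation trees which use each $d\in S$ exactly $R_d$ times, and no other transition, is
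\[
t(R)=\pi(R)\,\frac{\prod_{q\in Q_S}n_q!}{\prod_{d\in S}R_d!}.
\]
\end{lemma}

\begin{proof}
Take $R_d$ distinguishable vertices labelled $d$, for each $d$, and one additional slot of type $q_I$ for the root. By the Euler condition there are $n_q=\sum_pm_{p,q}$ slots of type $q$. A \emph{matching} places, for each $q$, the $n_q$ vertices with source $q$ bijectively into these slots. The parent of a vertex is the owner of its slot. Matchings whose parent map has no cycles are derivation trees, and each tree arises $\prod R_d!$ times. So we must show that a uniformly random matching has no cycles with probability $\pi(R)$.

The indicator of having no cycles is $\sum_{\mathcal C}(-1)^{|\mathcal C|}$, where $\mathcal C$ ranges over all sets of cycles of the parent map. Consider a matching together with such a set $\mathcal C$, and let $U$ be the union of $\mathcal C$. If $U$ has two vertices with the same source, take the first such pair in some fixed order, and exchange their slots. The parent map still permutes $U$, and its number of cycles on $U$ changes by one. This is a sign-reversing involution, so these terms cancel.

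In a remaining term, the parent map induces a permutation $\sigma$ of the set $Q'$ of sources of $U$. Given $\sigma$, the set $U$ and its slots are determined by choosing, for each $q\in Q'$, a slot of type $q$ whose owner has source $\sigma(q)$. There are $\prod_{q\in Q'}m_{\sigma(q),q}$ choices, and each is realized with probability $\prod_{q\in Q'}1/n_q$. Hence our probability is
\[
\sum_{Q',\,\sigma}(-1)^{\mathrm{cycles}(\sigma)}\prod_{q\in Q'}\frac{m_{\sigma(q),q}}{n_q}.
\]
By the same identity for the indicator, this is the probability that a random map $\tau$ has no cycles, when its values are independent and $\tau(q)=p$ with probability $m_{p,q}/n_q$. That probability is $\pi(R)$.
\end{proof}

For a connected $S$, a \textbf{run} with support $S$ and output $v$ is an integer vector $R\ge1$ with $A_SR=\beta(v)$. Thus $N_G(v)$ is the sum of $t(R)\ge1$ over all runs with output $v$. Let $V_S$ be the set of outputs of runs with support $S$. It is effectively Presburger-definable.

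Call $S$ \textbf{bounded} if $A_SR=0$ has no non-zero solution $R\ge0$. In this case $|R|=O(|A_SR|)$ for all real $R\ge0$, by compactness. Otherwise there is a non-zero integer solution $R\ge0$, and every $v\in V_S$ has infinitely many runs. So $N_G(v)=0$ iff $v$ is in no $V_S$, and $N_G(v)=\infty$ iff $v\in V_S$ for some unbounded $S$. In particular, $N_G$ is computable.

We now extend $t$, approximately, to real vectors. For a connected $S$ put
\[
H(R)=\sum_qn_q\log n_q-\sum_dR_d\log R_d,\qquad
\rho(R)=\pi(R)\prod_qn_q^{1/2}\prod_dR_d^{-1/2},
\]
and $W(R)=e^{H(R)}\rho(R)$. By Stirling's formula and $\sum n_q=\sum R_d$, we have $t(R)\asymp W(R)$ for runs. The function $H$ is a sum of unnormalized entropies. With $0\log0=0$, it is continuous, concave and homogeneous of degree one on $\bbR_{\ge0}^S$.

\begin{lemma}\label{lem:weight}
Fix a constant $B$. For $R,R'\in[1,\infty)^S$ the following hold.
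\begin{enumerate}
\item If $R/\lambda\le R'\le\lambda R$, then $|\log\rho(R')-\log\rho(R)|=O(\log\lambda)$.
\item If $|R'-R|\le1$, then $|\log W(R')-\log W(R)|\le|R'-R|\log\size R+O(1)$.
\item If $Y$ is a random point of $[1,\infty)^S$ with mean $R$, and always $\nmax{Y-R}\le B$, then $W(R)=O(\mathbb E\,W(Y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho$ is built from the coordinates and from non-negative constants by sums, products, quotients and square roots. This gives (1). Next, $\partial H/\partial R_d=\log(n_{\source(d)}/R_d)$ lies between $0$ and $\log|R|$. Together with (1), this gives (2). The second derivatives of $H$ lie in $[-1,1]$, so Taylor's formula and (1) give
\[
\log W(Y)\ge\log W(R)+\nabla H(R)\cdot(Y-R)-O(1).
\]
The linear term has mean zero, and (3) follows from Jensen's inequality.
\end{proof}

\section{Approximation Theorem for Commutative Grammars}\label{sec:approx}

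This section provides two approximations of $N_G$. The first is the usual entropy estimate, correct up to a polynomial factor; it will tell us whether the degree is finite. The second is correct up to a polylogarithmic factor, and will give the value of the degree. It is important that both approximations remain valid at real points close to integer points.

\begin{theorem}\label{thm:approx}
Given a grammar $G$, one can compute a partition of $\bbZ^\Sigma$ into finitely many Presburger-definable classes, and determine for each class that $N_G$ is zero on it, infinite on it, or finite and positive on it. For every cell $b+P\bbN^k$ contained in a class of the last kind, one can compute definable functions $h:\bbR^k_{\ge0}\to\bbR$ and $\Phi:\bbR_{\ge0}^k\to\bbR_{\ge0}$, and an integer $C\ge1$, such that for all $z\in\bbN^k$ and $x\in\bbR_{\ge0}^k$:
\begin{enumerate}
\item[(a)] $h$ is homogeneous of degree one, and if $\nmax{x-z}\le1$, then
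\[
\log N_G(b+Pz)=h(x)+O(\log\size z);
\]
\item[(b)] if $\nmax{x-z}\le1/C$, then $\Phi(x)>0$ and
\[
\bigl|\log N_G(b+Pz)-\log\Phi(x)\bigr|\le C\,\nmax{x-z}\log\size z+O(\log\log\size z).
\]
\end{enumerate}
\end{theorem}

The idea for (b) is to replace the sum over runs with an integral, and the integral with the contribution of a single simplex. The first replacement is not valid for transitions which are used only a few times. We therefore fix the numbers of their uses, and integrate over the other coordinates only.

For each bounded connected $S$ and each $I\subseteq S$, choose a basis $e_1,\dots,e_r$ of the lattice of integer vectors $R$ which vanish outside $I$ and satisfy $A_SR=0$. Let $B\ge1$ be an integer such that $\sum_j\nmax{e_j}\le B$ for all these bases, and let $K=2B+3$.

A \textbf{pattern} is a triple $\omega=(S,I,g)$, with $S$ and $I$ as above and $g\in\{1,\dots,K-1\}^{S\setminus I}$. For $v\in\bbR^\Sigma$ and $\theta\ge1$ let
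\begin{align*}
E_\omega(v)&=\{R\in\bbR^S:\ A_SR=\beta(v),\ R_d=g_d\text{ for }d\notin I\},\\
E^\theta_\omega(v)&=\{R\in E_\omega(v):\ R_d\ge\theta\text{ for }d\in I\}.
\end{align*}
The first set is empty, or an affine space with directions $e_1,\dots,e_r$. Let $\mu$ be the Lebesgue measure on it in the coordinates given by this basis; for $r=0$, the single point has measure one. The second set is a polytope, whose points have coordinates between $1$ and $O(\size v)$. Define
\[
J^\theta_\omega(v)=\int_{E^\theta_\omega(v)}W\,d\mu,\qquad
\Phi_\omega(v)=\sup_\Delta\Bigl(\mu(\Delta)\min_\Delta W\Bigr),
\]
where $\Delta$ ranges over the convex hulls of $r+1$ points of $E_\omega^{B+2}(v)$, and $\sup\emptyset=0$. As $\mu(\Delta)$ is given by a determinant, $\Phi_\omega$ is effectively definable.

A pattern $\omega$ is \textbf{active} at $v\in\bbZ^\Sigma$ if $E_\omega(v)$ contains an integer point, with coordinates of any signs. This is a Presburger condition on $v$. We will use two lemmas, whose proofs follow the proof of the theorem.

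\begin{lemma}\label{lem:integral}
For $\theta\in\{B+1,B+2,B+3\}$ and $v\in\bbZ^\Sigma$ with $0<N_G(v)<\infty$, we have $N_G(v)\asymp\max_\omega J^\theta_\omega(v)$, where $\omega$ ranges over the patterns active at $v$.
\end{lemma}

\begin{lemma}\label{lem:simplex}
For $v\in\bbR^\Sigma$, we have $\Phi_\omega(v)\le J^{B+2}_\omega(v)=O\bigl((\log\size v)^{|S|}\,\Phi_\omega(v)\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put two vectors in the same class if they belong to the same sets $V_S$ and have the same active patterns. By Section \ref{sec:prelim}, the class of $v$ determines whether $N_G(v)$ is zero or infinite. Take a cell $b+P\bbN^k$ in a class where it is neither, and let $P_1,\dots,P_k$ be the columns of $P$.

(a) Let $S$ be connected and such that $V_S$ contains the cell. Then $S$ is bounded. Consider the polytopes
\[
F=\{R\ge1:\ A_SR=\beta(b+Pz)\},\qquad F'=\{R\ge0:\ A_SR=(0,Px)\}.
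\]
The integer points of $F$ are the runs with support $S$ and output $b+Pz$, and there is at least one. The polytope $F'$ is non-empty as well. Indeed, the closed convex cone $A_S\bbR^S_{\ge0}$ contains $\beta(b+nP_i)/n$ for all $n\geq 1$, so it contains the limit $(0,P_i)$, and hence $(0,Px)$. Let $h_S(x)$ be the maximum of $H$ on $F'$. This function is definable and homogeneous.

The two systems have the same matrix, and their right-hand sides differ by $O(1)$. By Lemma \ref{lem:poly}, every integer point of $F$ is within distance $O(1)$ of $F'$, and every point of $F'$ is within distance $O(1)$ of an integer point of $F$. Such a move changes $H$ by $O(\log\size z)$, since this is true for each term $s\log s$ with $0\le s=O(\size z)$. So the maximum of $H$ over our runs is $h_S(x)+O(\log\size z)$. There are $\size z^{O(1)}$ runs, and $\log t(R)=H(R)+O(\log\size z)$ for each of them, by Lemma \ref{lem:weight}(1). Thus $h=\max_Sh_S$ satisfies (a).

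(b) Let $\omega=(S,I,g)$ be active on the cell. Subtracting an integer point of $E_\omega(b)$ from an integer point of $E_\omega(b+P_i)$, we get a vector $U_i$ which vanishes outside $I$ and satisfies $A_SU_i=(0,P_i)$. Let $C\ge1$ be an integer with $C\ge\sum_i|U_i|$ for all active patterns.

Let $\eta=\nmax{x-z}\le1/C$ and $u=\sum_i(x_i-z_i)U_i$, so that $|u|\le C\eta\le1$. Translation by $u$ maps $E_\omega(b+Pz)$ onto $E_\omega(b+Px)$ and preserves $\mu$. Moreover,
\[
E^{B+3}_\omega(b+Pz)+u\ \subseteq\ E_\omega^{B+2}(b+Px)\ \subseteq\ E^{B+1}_\omega(b+Pz)+u .
\]
By Lemma \ref{lem:weight}(2), the translation changes $\log W$ by at most $L=C\eta\log\size z+O(1)$. Hence
\[
e^{-L}J^{B+3}_\omega(b+Pz)\ \le\ J^{B+2}_\omega(b+Px)\ \le\ e^{L}J^{B+1}_\omega(b+Pz).
\]
Take the maximum over the active patterns. Apply Lemma \ref{lem:integral} to the outer terms, and Lemma \ref{lem:simplex} to the middle one. This gives (b) for $\Phi(x)=\max_\omega\Phi_\omega(b+Px)$.
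\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:integral}]
Let $R$ be a run with output $v$. Its support $S$ is bounded, because $N_G(v)$ is finite. Let $I=\{d:R_d\ge K\}$, and let $g$ be the restriction of $R$ to $S\setminus I$. The pattern $\omega=(S,I,g)$ is active at $v$. The parallelepiped $R+\sum_j[-\frac12,\frac12)e_j$ has measure one, and it is contained in $E^\theta_\omega(v)$, since $K-B\ge\theta$. By Lemma \ref{lem:weight}(3), $W(R)$ is at most a constant times the integral of $W$ over it. Different runs with the same pattern give disjoint parallelepipeds. Summing over runs and over the finitely many patterns, we get $N_G(v)=O(\max_\omega J_\omega^\theta(v))$.

Conversely, let $\omega$ be active. Then $E_\omega(v)$ is tiled by the parallelepipeds $R_0+\sum_j[0,1)e_j$, where $R_0$ ranges over its integer points. Take $R\in E_\omega^\theta(v)$. The vertices of its tile are integer points within distance $B$ of $R$. Since $\theta-B\ge1$, all of them are runs with output $v$. The point $R$ is a convex combination of these vertices, so by Lemma \ref{lem:weight}(3), $W(R)$ is at most a constant times the sum of their weights $W$. Each run is a vertex of at most $2^r$ tiles. Integrating, we get $J_\omega^\theta(v)=O(N_G(v))$.
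\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simplex}]
The first inequality is clear, and for $r=0$ it is an equality. Let $r\ge1$. Cover $E^{B+2}_\omega(v)$ with $O((\log\size v)^{|S|})$ boxes of the form $\prod_d[2^{i_d},2^{i_d+1}]$. Let $Y$ be its intersection with one of the boxes, and assume that $Y$ is non-empty. It suffices to show that $\int_YW\,d\mu=O(\Phi_\omega(v))$.

Let $R_0$ maximize $H$ on the compact convex set $Y$, and let
\[
Y_j=\{R\in Y:H(R)\ge H(R_0)-j\}.
\]
For $j\ge1$, concavity gives $Y_j\subseteq R_0+j(Y_1-R_0)$, so $\mu(Y_j)\le j^r\mu(Y_1)$. By Lemma \ref{lem:weight}(1), $\rho\asymp\rho(R_0)$ on $Y$. Therefore
\[
\int_YW\,d\mu=O\Bigl(W(R_0)\sum_{j\ge1}e^{1-j}j^r\mu(Y_1)\Bigr)=O\bigl(W(R_0)\,\mu(Y_1)\bigr).
\]
If $\mu(Y_1)=0$, we are done. Otherwise take a simplex $\Delta\subseteq Y_1$ of maximal measure. By maximality, all points of $Y_1$ have barycentric coordinates in $[-1,1]$ with respect to $\Delta$. So $\mu(Y_1)\le2^rr!\,\mu(\Delta)$. Finally, $W\asymp W(R_0)$ on $\Delta$.
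\end{proof}

\section{Integer points near definable sets}\label{sec:lattice}

It is undecidable whether a definable set contains infinitely many integer points. The next lemma shows that the obstacle disappears if a near miss may be reported as a hit.

\begin{lemma}\label{lem:lattice}
There is an algorithm, with an oracle for the theory of $\Rexp$, which is given a definable set $X\subseteq\bbR^k$ and a rational $\delta\in(0,\frac12)$, and outputs a true statement among the following two:
\begin{enumerate}
\item[(F)] $X\cap\bbZ^k$ is finite;
\item[(I)] for infinitely many $z\in\bbZ^k$ there is an $x\in X$ with $\nmax{x-z}\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $k$. For $k=0$, output (F). For $k\geq 1$, find an $n\ge1$ such that $(1-4\delta^2)^n<(2n+1)^{-k}$, and let
\[
f(x)=\prod_{i=1}^k\cos^{2n}(\pi x_i)-(1-4\delta^2)^n.
\]
Since $\sin\pi\delta\ge2\delta$, the inequality $f(x)>0$ implies that $x$ is within distance $\delta$ of $\bbZ^k$. Let $\mathcal M$ be the set of non-zero $m\in\bbZ^k$ with $\nmax m\le n$. Then
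\[
f(x)=c_0+\sum_{m\in\mathcal M}c_me^{2\pi i\,m\cdot x}.
\]
Here $c_0>0$, because the constant term of $\cos^{2n}(\pi x_i)$ is $4^{-n}\binom{2n}n\ge1/(2n+1)$. Ask the oracle whether
\begin{equation}\label{eq:escape}
\forall t\ \exists x\in X\ \bigwedge_{m\in\mathcal M}|m\cdot x|>t .
\end{equation}

Suppose that (\ref{eq:escape}) holds. We show that (I) is true. By definable choice there is a definable curve $\xi:(0,\infty)\to X$ such that each function $g_m=m\cdot\xi$, for $m\in\mathcal M$, tends to $+\infty$ or to $-\infty$. For large arguments the curve is $C^2$, the derivatives $g_m'$ do not vanish, and their absolute values are in a fixed order. Let $|g'_{m_0}|$ be the least of them. As $\mathcal M=-\mathcal M$, we may assume that $g_{m_0}$ is increasing. Use $s=g_{m_0}$ as the new parameter of the curve.

The functions $g_m(s)$ are still definable. So there is an $s_0$ beyond which each $g_m'$ is monotone and $|g_m'|\ge1$. Integration by parts now gives
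\[
\Bigl|\int_{s_0}^{s_1}e^{2\pi i\,g_m(s)}\,ds\Bigr|\le\frac3{2\pi}\qquad\text{for all }s_1>s_0,
\]
since $1/g'_m$ has absolute value and total variation at most $1$. Hence
\[
\int_{s_0}^{s_1}f(\xi(s))\,ds=c_0(s_1-s_0)+O(1),
\]
and $f(\xi(s))>0$ for arbitrarily large $s$. The curve tends to infinity, so (I) holds.

Suppose that (\ref{eq:escape}) fails. Using the oracle, find an integer $t$ for which it fails. Then $X\cap\bbZ^k$ is covered by the finitely many hyperplanes $m\cdot x=j$, where $m\in\mathcal M$, $j\in\bbZ$ and $|j|\le t$. For each such hyperplane which has an integer point, write its integer points as $c+L\bbZ^{k-1}$, with an injective integer matrix $L$. Call the algorithm recursively on
\[
X'=\{x'\in\bbR^{k-1}:c+Lx'\in X\},\qquad\delta'=\delta\Big/\Bigl(1+\sum_{i,l}|L_{il}|\Bigr).
\]
If all the calls answer (F), then (F) is true for $X$. If some call answers (I), then (I) is true for $X$.
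\end{proof}

\section{Hard grammars}\label{sec:hard}

In this section we construct regular grammars whose comparison encodes Diophantine equations. Let $\mathcal R_e\subseteq\bbN$ be the $e$-th recursively enumerable set.

\begin{theorem}\label{thm:hard}
There are an alphabet $\Sigma$ and a positive regular grammar $G_1$ over $\Sigma$ with the following property. From $e$ one can compute positive regular grammars $G_2$ and $G_2'$ over $\Sigma$, such that all three grammars have finite multiplicities, and:
\begin{enumerate}
\item if $\mathcal R_e=\emptyset$, then $N_{G_1}\le N_{G_2}$;
\item if $\mathcal R_e\ne\emptyset$, then $0<\deg(G_1,G_2)\le1$;
\item $N_{G_1}=O(N_{G_2'})$ iff $\mathcal R_e$ is finite.
\end{enumerate}
\end{theorem}

The proof has two parts. First we express squaring by inequalities between binomial coefficients, in such a way that correct values satisfy the inequalities with a wide margin. Then we turn the inequalities into grammars.

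For integers $X\ge1$ and $k\ge0$, let $M(X,k)=\binom{X+k-1}{k}$. We have $M(X,0)=1$, $M(X,1)=X$, and
\begin{equation}\label{eq:M}
X^k/k!\ \le\ M(X,k)\ \le\ X^k .
\end{equation}
So $M$ computes powers approximately. If $X$ is large enough, the approximate equations $X_1\approx X^a$ and $X_1^a\approx X^b$ force the exact equation $b=a^2$. We have to make sure that $X$ is large enough using inequalities of the same kind.

Given $a,b\in\bbN^s$, put $y=|a|+|b|$ and $w=4y+4$. Consider the following $4s+3$ \textbf{tests}, with unknown positive integers $Z,T,X,X_1,\dots,X_s$, where $i$ ranges over $1,\dots,s$:
\begin{gather}
M(w,3)<Z,\qquad M(Z,w)<T,\qquad M(T,w)<X,\label{eq:t1}\\
M(X,a_i)<T\,X_i,\qquad X_i<T\,M(X,a_i),\label{eq:t2}\\
M(X_i,a_i)<T\,M(X,b_i),\qquad M(X,b_i)<T\,M(X_i,a_i).\label{eq:t3}
\end{gather}
The \emph{ratio} of a test is its left-hand side divided by its right-hand side.

\begin{lemma}\label{lem:square}
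If the tests have a solution, then $b_i=a_i^2$ for all $i$. Conversely, if $b_i=a_i^2$ for all $i$, then for every $n\ge1$ the unknowns can be given values at most $n^{O(1)}$ for which all the ratios are $O(1/n)$. The constants depend only on $a$ and $b$.
\end{lemma}

\begin{proof}
Take a solution. We have $M(w,3)=w(w+1)(w+2)/6\ge w^2$, so $Z>w^2$. For $V\ge w^2$, the bound (\ref{eq:M}) gives $M(V,w)\ge(V/w)^w\ge V^{w/2}$. Thus (\ref{eq:t1}) implies first that $T>w^w\ge\max(w^2,y!)$, and then that $X>T^{w/2}=T^{2y+2}$.

For $k\le y$ we now have $V^k/T\le M(V,k)\le V^k$ for all $V\ge1$. By (\ref{eq:t2}), the numbers $X^{a_i}$ and $X_i$ differ by a factor of at most $T^2$. By (\ref{eq:t3}), so do $X_i^{a_i}$ and $X^{b_i}$. Hence
\[
X^{|a_i^2-b_i|}\le T^{2a_i+2}\le T^{2y+2}<X,
\]
and $b_i=a_i^2$.

For the converse take $Z=n$, $T=n^{w+1}$, $X=T^{w+1}$ and $X_i=X^{a_i}$. By (\ref{eq:M}), the ratios in (\ref{eq:t1}) are at most $M(w,3)/n$, $1/n$ and $1/T$. All the other ratios are at most $y!/T$.
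\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, the relation $\ell\in\mathcal R_e$ is Diophantine. Products can be replaced with squares, using $2uu'+u^2+u'^2=(u+u')^2$. So there are a fixed $s$ and a fixed Presburger formula $\lambda$ such that
\[
\ell\in\mathcal R_e\iff\exists a,b\in\bbN^s\ \Bigl(\lambda(e,\ell,a,b)\wedge\bigwedge_ib_i=a_i^2\Bigr).
\]

Every test can be written as $M(V_1,k_1)<M(V_2,k_2)\,M(V_3,k_3)$, where the six arguments are affine functions of $a$, $b$ and the unknowns. The alphabet $\Sigma$ has six letters for each test, and one more letter $g$. For an arbitrary $v\in\bbN^\Sigma$, read the counts of the six letters of the $j$-th test as $V_1-1,k_1,V_2-1,k_2,V_3-1,k_3$. This assigns to $v$ a ratio $r_j(v)$ and a right-hand side for each test. Let $F(v)$ be the product of all the right-hand sides, and let $\gamma(v)=v_g+1$.

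Each of the functions $F$, $\gamma F$ and $\gamma r_jF$ is the multiplicity function of a positive regular grammar. Indeed, each is a product of factors which depend on disjoint groups of letters. The expression $(\sigma+\sigma')^*$ gives a factor $M$, the expression $\sigma^*$ gives the factor $1$, and $g^*g^*$ gives the factor $\gamma$; we concatenate these expressions. Let $G_1$ be the grammar with $N_{G_1}=\gamma F$. Note that $N_{G_1}(v)\le2^{|v|}$.

Let $L\subseteq\bbN^\Sigma$ be Presburger-definable. Write $\bbN^\Sigma\setminus L$ as a finite union of cells. For a cell with base $c$, create a non-terminal with $2^{|p|}$ loops of output $p$ for each period $p$, and $2^{|c|}$ terminating transitions of output $c$. The union of these grammars has a finite multiplicity function $E_L$, which is zero on $L$ and at least $2^{|v|}$ on $\bbN^\Sigma\setminus L$. Taking another union, we get a positive regular grammar $G_L$ with
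\[
N_{G_L}=F+\gamma F\sum_jr_j+E_L .
\]
Outside $L$ we have $N_{G_1}\le N_{G_L}$, and on $L$ we have
\begin{equation}\label{eq:ratio}
\frac{N_{G_1}(v)}{N_{G_L}(v)}=\frac1{1/\gamma(v)+\sum_jr_j(v)}\ \le\ \gamma(v).
\end{equation}

Let $L$ be the set of all $v$ for which there are $\ell,a,b$ and values of the unknowns, such that $\lambda(e,\ell,a,b)$ holds and the letters of each test encode its arguments. We do not require that the tests hold, so $L$ is Presburger-definable. Let $L'$ be defined in the same way, with the additional condition $v_g=\ell$. Put $G_2=G_L$ and $G_2'=G_{L'}$.

If (\ref{eq:ratio}) exceeds $1$, then all the tests hold, and Lemma \ref{lem:square} gives $\ell\in\mathcal R_e$. This proves (1).

If $\mathcal R_e$ is non-empty, fix $\ell\in\mathcal R_e$ and the corresponding $a,b$. Use the values from Lemma \ref{lem:square}, and $v_g=n$. We get vectors $v\in L$ with $n\le|v|\le n^{O(1)}$ for which (\ref{eq:ratio}) is at least a positive constant times $n$. So the degree is positive. It is at most $1$ by the inequality in (\ref{eq:ratio}), which proves (2).

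Finally, consider the vectors of $L'$ with $v_g=\ell$. If $\ell\notin\mathcal R_e$, the quotient (\ref{eq:ratio}) is at most $1$ on them. If $\ell\in\mathcal R_e$, its supremum is $\ell+1$, since all the $r_j$ can be made arbitrarily small at once. This proves (3).
\end{proof}

\section{Decidability results}\label{sec:results}

We begin with the positive result. It includes a dichotomy: when polynomial comparison fails, it fails at a single vector, or exponentially along a ray.

\begin{theorem}\label{thm:compute}
Let $G_1$ and $G_2$ be grammars over $\Sigma$. If $\deg(G_1,G_2)=\infty$, then at least one of the following holds:
\begin{enumerate}
\item for some $v$, either $N_2(v)=0<N_1(v)$ or $N_2(v)<N_1(v)=\infty$;
\item there are $b,p\in\bbZ^\Sigma$ and $c>1$ such that $0<c^nN_2(b+np)\le N_1(b+np)<\infty$ for all large $n$.
\end{enumerate}
With an oracle for the theory of $\Rexp$, one can decide whether $\deg(G_1,G_2)$ is finite. If it is, then for any given rational $\varepsilon>0$ one can compute it with error at most $\varepsilon$.
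\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:approx} to both grammars, intersect the classes, and write the intersections as finite unions of cells. Discard the cells on which $N_1=0$ or $N_2=\infty$, since there $N_1\le N_2$. If $N_2=0$ or $N_1=\infty$ on a remaining cell, then (1) holds and the degree is infinite.

Otherwise both multiplicities are finite and positive on each remaining cell $b+P\bbN^k$. We then have functions $h_1,h_2,\Phi_1,\Phi_2$ for the cell, and we let $C$ be the larger of the two constants.

Ask the oracle whether $h_1\le h_2$ on $\bbR^k_{\ge0}$, for every cell. If so, the degree is finite by Theorem \ref{thm:approx}(a). Suppose instead that $h_1(x)>h_2(x)$ for some cell and some $x$. Let $z$ be obtained from $nx$ by rounding down. Applying (a) to $z$, once with the real point $z$ and once with $nx$, we get $h_i(z)=nh_i(x)+O(\log n)$. So $h_1(z)>h_2(z)$ for large $n$. By (a) and homogeneity, (2) holds with $p=Pz$, and the degree is infinite.

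It remains to compute a finite degree. For each cell let
\[
\kappa_{\mathrm{cell}}=\limsup_{z\in\bbN^k,\ |z|\to\infty}\frac{\log N_1(b+Pz)-\log N_2(b+Pz)}{\log\size z},
\]
with the value $-\infty$ if $k=0$. Since $P$ is injective, $\size{b+Pz}\asymp\size z$. Hence the degree is the maximum of $0$ and the numbers $\kappa_{\mathrm{cell}}$.

We may assume that $\varepsilon\le\frac12$. For a rational $\gamma\ge0$, apply Lemma \ref{lem:lattice} to
\[
X=\{x\in\bbR^k_{\ge0}:\ \Phi_1(x)\ge\size x^\gamma\,\Phi_2(x)\},\qquad\delta=\frac{\varepsilon}{2C}.
\]
If the answer is (F), then $\Phi_1(z)<\size z^\gamma\Phi_2(z)$ for all but finitely many $z\in\bbN^k$. Theorem \ref{thm:approx}(b), with $x=z$, gives $\kappa_{\mathrm{cell}}\le\gamma$.

If the answer is (I), then infinitely many integer points $z$ are within distance $\delta$ of some $x\in X$. These points are in $\bbN^k$, because $\delta<1$. For them, Theorem \ref{thm:approx}(b) gives
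\[
\log N_1(b+Pz)-\log N_2(b+Pz)\ge(\gamma-2C\delta)\log\size z-O(\log\log\size z).
\]
So $\kappa_{\mathrm{cell}}\ge\gamma-\varepsilon$.

Try $\gamma=0,\varepsilon,2\varepsilon,\dots$, until the answer is (F) for all cells. This happens at the latest when $\gamma-\varepsilon$ exceeds the degree. If we stop at $\gamma=0$, the degree is zero. Otherwise some cell answered (I) for $\gamma-\varepsilon$, so the degree lies in $[\gamma-2\varepsilon,\gamma]$, and we output $\gamma-\varepsilon$.
\end{proof}

Theorem \ref{thm:compute} also applies to the numbers of \emph{words} with a given Parikh image in regular languages (determinize the automata), and in languages given by unambiguous grammars.

Two examples show that transcendental numbers cannot be avoided here. Both use regular grammars over two letters, with $v=(m,n)$.

\begin{itemize}
\item Let $N_1=(m+1)2^n$ and $N_2=m+1+6^n$. The quotient is within a factor of two of $\min(2^n,(m+1)3^{-n})$, so the degree is $\log2/\log6$.
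\item For integers $a,b,c,d\ge2$, let $N_1=a^md^n$ and $N_2=(ac)^m+(bd)^n$. If $\log a\log d\le\log b\log c$, then $N_1\le N_2$. Otherwise the degree is infinite, as one sees by taking $m/n$ strictly between $\log b/\log a$ and $\log d/\log c$. So any algorithm has to compare products of logarithms, as in the four exponentials problem. The same obstacle appears in \cite{bigo}.
\end{itemize}

\begin{theorem}\label{thm:undec}
There is a fixed alphabet such that, for positive regular grammars over it:
\begin{enumerate}
\item no algorithm accepts all pairs with $N_1\le N_2$ and rejects all pairs with $0<\deg(G_1,G_2)\le1$;
\item constant comparison is $\Sigma^0_2$-complete.
\end{enumerate}
The same holds for deterministic finite automata, where $N_i(v)$ is the number of accepted words with Parikh image $v$.
\end{theorem}

\begin{proof}
Emptiness of $\mathcal R_e$ is undecidable, and its finiteness is $\Sigma^0_2$-complete \cite{soare}. So (1) and the lower bound in (2) follow from Theorem \ref{thm:hard}. The upper bound holds for all grammars, because multiplicities are computable.

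For words, take a pair of grammars from Theorem \ref{thm:hard}. They have no cycles with output $0$. By splitting long transitions and then eliminating the non-terminating transitions with output $0$, we may assume that each transition either produces one letter and continues, or produces nothing and terminates. Multiplicities are preserved, since parallel transitions are allowed.

Number the transitions of both grammars from $1$ to $K$. Add two letters $\alpha$ and $\alpha'$, and encode the $i$-th transition by its output followed by $\alpha^i\alpha'\alpha^{K-i}$. For each grammar, the encodings of its derivations form a regular language, and different derivations have different encodings. In both grammars, a derivation with output $v$ gives a word with Parikh image $(v,\,K(|v|+1),\,|v|+1)$. The norm has changed by a bounded factor only, so the degree and the answers to the comparisons are unchanged.
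\end{proof}

\begin{corol}\label{cor:tolerance}
For a function $f:\bbN\to[1,\infty)$, consider the task of distinguishing the pairs of grammars with $N_1\le N_2$ from the pairs for which $N_1(v)>f(|v|)N_2(v)$ for infinitely many $v$.
\begin{enumerate}
\item If $f(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$, the task is solvable with an oracle for the theory of $\Rexp$.
\item If $f(n)=n^{o(1)}$, the task is unsolvable, even for deterministic finite automata over a fixed alphabet.
\end{enumerate}
\end{corol}

\begin{proof}
In (1), pairs of the first kind have degree $0$, and pairs of the second kind have degree at least $\varepsilon$. Apply Theorem \ref{thm:compute} with a rational precision below $\varepsilon/2$. In (2), every pair of finite positive degree is of the second kind, so Theorem \ref{thm:undec} applies.
\end{proof}

For ambiguous context-free grammars it is essential that we count trees and not words.

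\begin{proposition}
Polynomial comparison of the numbers of words in two context-free languages is undecidable.
\end{proposition}

\begin{proof}
We reduce from universality. For a context-free $L\subseteq\Sigma^*$, compare $(\Sigma^*\#)^*$ with $(L\#)^*$. If $L=\Sigma^*$, they are equal. If $u\notin L$, the second language avoids the factor $\#u\#$, so it has an exponentially small fraction of the words of length $n$ of the first. These words have only polynomially many Parikh images, so for one of the images the fraction is exponentially small as well.
\end{proof}

The table collects the results. The lower bounds hold over a fixed alphabet, and the upper bounds hold over all alphabets. A star marks the use of the oracle for $\Rexp$.

\begin{center}
\begin{tabular}{|l|cc|}
\hline
 & regular & context-free\\
 & (paths or words) & (derivation trees)\\
\hline
$N_1\le N_2$ & undecidable & undecidable\\
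$N_1=O(N_2)$ & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete\\
$\deg=0$ & undecidable & undecidable\\
$\deg$ with error $\varepsilon$ & computable$^*$ & computable$^*$\\
$\deg<\infty$ & decidable$^*$ & decidable$^*$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:concl}

We have located the precision at which multiplicities of commutative grammars stop being comparable: the degree is a computable real number, relative to $\Rexp$, but its vanishing cannot be tested. Two questions are left open.

Our algorithm comes with no complexity bound, because of the oracle. The examples in Section \ref{sec:results} show that questions about products of logarithms arise already for two letters. It would be interesting to know whether they are the main difficulty over a fixed alphabet, or whether much more of the theory of $\Rexp$ is needed.

The alphabet in Theorem \ref{thm:undec} is fixed but large, as it comes from a universal Diophantine equation. For finite automata over one letter, constant comparison is decidable \cite{bigo}. We do not know the least number of letters for which it becomes undecidable.

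\begin{thebibliography}{99}

\bibitem{balaji} N.~Balaji, L.~Clemente, K.~Nosan, M.~Shirmohammadi, J.~Worrell. Multiplicity problems on algebraic series and context-free grammars. \emph{LICS}, 2023. arXiv:2304.14145.

\bibitem{bm} O.~Bernardi, A.~H.~Morales. Counting trees using symmetries. \emph{J. Combin. Theory Ser. A} 123, 2014. arXiv:1206.0598.

\bibitem{bosh} M.~Boshernitzan. Uniform distribution and Hardy fields. \emph{J. Anal. Math.} 62, 1994.

\bibitem{bigo} D.~Chistikov, S.~Kiefer, A.~S.~Murawski, D.~Purser. The big-O problem. \emph{Log. Methods Comput. Sci.} 18(1:40), 2022.

\bibitem{vdd} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{gs} S.~Ginsburg, E.~H.~Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16, 1966.

\bibitem{good} I.~J.~Good. Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.

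\bibitem{hh} C.~Haase, P.~Hofman. Tightening the complexity of equivalence problems for commutative grammars. \emph{STACS}, 2016.

\bibitem{hkl} C.~Haase, S.~Kiefer, M.~Lohrey. Efficient quantile computation in Markov chains via counting problems for Parikh images. arXiv:1601.04661, 2016.

\bibitem{kop} E.~Kopczy\'nski. Complexity of problems of commutative grammars. \emph{Log. Methods Comput. Sci.} 11(1:9), 2015.

\bibitem{koptos} E.~Kopczy\'nski, A.~W.~To. Parikh images of grammars: complexity and applications. \emph{LICS}, 2010.

\bibitem{lenstra} H.~W.~Lenstra. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem{ls} M.~Luttenberger, M.~Schlund. An extension of Parikh's theorem beyond idempotence. arXiv:1112.2864, 2011.

\bibitem{mw} A.~Macintyre, A.~J.~Wilkie. On the decidability of the real exponential field. In \emph{Kreiseliana}, A~K~Peters, 1996, 441--467.

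\bibitem{mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{openai} OpenAI. Schanuel's conjecture. OpenAI Math Release preprint, December 2026.

\bibitem{parikh} R.~J.~Parikh. On context-free languages. \emph{J. ACM} 13, 1966.

\bibitem{acsv} R.~Pemantle, M.~C.~Wilson, S.~Melczer. \emph{Analytic Combinatorics in Several Variables}, 2nd edition. Cambridge University Press, 2024.

\bibitem{ps} Y.~Peterzil, S.~Starchenko. Algebraic and o-minimal flows on complex and real tori. \emph{Adv. Math.} 333, 2018. arXiv:1701.09080.

\bibitem{ss} A.~Salomaa, M.~Soittola. \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{soare} R.~I.~Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{wilkie} A.~J.~Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9, 1996.

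\end{thebibliography}

\end{document}
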